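\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{The structure of low rank integer matrices with a given average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-negative integer matrices of rank $r$ whose entries have average $t$, with no bound on individual entries.
\begin{itemize}
\item Hunter, Milojevi\'c, Sudakov and Tomon showed that for $t\geq 1$, such a matrix has a constant submatrix on a $2^{-O(t\sqrt r)}$ fraction of its rows and columns. We determine the correct exponent up to a polylogarithmic factor: it is $\sqrt{tr}$ throughout the range $1/r\leq t\leq r$. Once $t$ exceeds $r$ by a polylogarithmic factor, it is $\Theta(r\log (t/r))$.
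\item This follows from a description of almost the whole matrix. After deleting one percent of the rows and columns, it is the sum of a matrix with $2^{\widetilde O(\sqrt{tr})}$ distinct rows and a matrix with $2^{\widetilde O(\sqrt{tr})}$ distinct columns. We prove a similar statement for signed matrices, and give applications to set systems and to functions with few Fourier coefficients.
\end{itemize}
The proofs use the geometry of numbers and convex geometry in place of discrepancy.
\end{abstract}

\section{Introduction}

A basic question about matrices of low rank is how much combinatorial structure they are forced to have. Its best known instance is the log-rank conjecture of Lov\'asz and Saks \cite{LS}. It predicts that a binary matrix of rank $r$ has a constant submatrix on a $2^{-(\log r)^{O(1)}}$ fraction of its rows and columns. Lovett \cite{L} obtained the fraction $2^{-O(\sqrt r\log r)}$, and Sudakov and Tomon \cite{ST} removed the logarithm. Very recently, the exponent $\sqrt r$ has been lowered to $\exp(O((\log r)^{1-c}))$; see the account in \cite{OG}.

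Many natural matrices, such as the matrix of intersection sizes of two set systems, are not binary, and their entries are small only on average. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} extended the square root bound to this setting. Their work leads to the following question.

\begin{problem}\label{prob:main}
Estimate the smallest $f=f(r,t)$ such that every $m\times n$ non-negative integer matrix of rank at most $r$ and average entry at most $t$ has a constant submatrix of size at least $2^{-f}m\times 2^{-f}n$.
\end{problem}

It is shown in \cite{HMST} that $f(r,t)=O(\sqrt{tr}+\log r)$ for $t\leq 1/2$, and that $f(r,t)=O(t\sqrt r)$ for $t\geq 1$. For large $t$, the incidence bound of Singer and Sudan \cite{SS} gives $f(r,t)=O(r\log t)$. In the other direction, we have the following two examples, which are small variations of constructions from \cite{HMST}.

\medskip\noindent
\textbf{Construction 1.} Let $1\leq k,l\leq r/8$. Index the rows of $M_1$ by the $k$-element subsets of $[r]$ and the columns by the $l$-element subsets, and set $M_1(A,B)=|A\cap B|$.

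\medskip\noindent
\textbf{Construction 2.} Index the rows and columns of $M_2$ by $\{0,\dots,k\}^r$, and set $M_2(u,v)=\langle u,v\rangle$.

\medskip
They show that $f(r,t)=\Omega(\sqrt{tr})$ for $1/r\leq t\leq r$, and that $f(r,t)=\Omega(r\log(2t/r))$ for $t\geq r$. Thus the known bounds differ by a power of $r$ whenever $t=r^{\gamma}$ with $0<\gamma<1$. Our first theorem shows that the constructions are essentially best possible. Logarithms are to base $2$, and $\widetilde O(\cdot)$ hides a fixed power of $\log 2r$.

\begin{theorem}\label{thm:constant}
There is an absolute constant $C$ such that the following holds for all $r\geq 8$. If $1/r\leq t\leq r(\log r)^C$, then
\[\Omega\big(\min\{\sqrt{tr},r\}\big)\leq f(r,t)\leq \widetilde O(\sqrt{tr}).\]
If $t\geq r(\log r)^C$, then $f(r,t)=\Theta(r\log(t/r))$.
\end{theorem}

\subsection{A structure theorem}

The arguments of \cite{HMST,ST} pass repeatedly to a submatrix with a smaller average, and so they locate a single constant submatrix. We instead describe almost the entire matrix at once.

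There are two evident reasons for a matrix to be simple: it may have few distinct rows, or it may have few distinct columns. Low rank forces neither. For example, a block diagonal binary matrix of rank $r$ can have $2^{r/2}$ distinct rows in one block and $2^{r/2}$ distinct columns in the other. Our main result says that a sum of two such simple matrices always suffices.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ with the following property. Let $M$ be a non-negative integer matrix of rank at most $r$ and average entry at most $t>0$. Let $\delta\in(0,1)$, and let $a,b>0$ satisfy
\[ab\geq C\delta^{-2}\,tr(\log 2r)^C.\]
Then, after deleting at most a $\delta$ fraction of the rows and of the columns, we can write $M=P+Q$, where $P$ is an integer matrix with at most $2^a$ distinct rows and $Q$ is an integer matrix with at most $2^b$ distinct columns.
\end{theorem}

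Call a matrix \emph{additive} if its entries have the form $p_x+q_y$, where $x$ is the row and $y$ is the column. Group the rows of $M$ according to the rows of $P$, and the columns according to the columns of $Q$. This gives a grid with $2^{\widetilde O(\sqrt{tr}/\delta)}$ classes on each side, in which \emph{every} block is exactly additive. Construction 1 shows that the trade-off between $a$ and $b$ is optimal up to the logarithmic factor.

When $M$ comes from a function on a group, nothing has to be deleted, and the grid can be taken to consist of cosets.

\begin{theorem}\label{thm:group}
Let $G$ be a finite abelian group. Let $F$ be a non-negative integer-valued function on $G$ with mean $t>0$ and with $r$ non-zero Fourier coefficients. Then $F$ is constant on the cosets of a subgroup of index $2^{\widetilde O(\sqrt{tr})}$. The implied constants do not depend on $G$.
\end{theorem}

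For Boolean functions on $\mathbb F_2^n$, bounds of this kind with better logarithmic factors are due to Sanyal \cite{S} and, with the dependence on the mean, to Chakraborty et al.\ \cite{CMMMPS}.

\subsection{Signed matrices and set systems}

For matrices with entries of both signs, the mean square takes over the role of the average.

\begin{theorem}\label{thm:signed}
Let $M$ be an integer matrix of rank at most $r$ in which the squares of the entries have average at most $t>0$. Then the conclusion of Theorem \ref{thm:structure} holds whenever $ab\geq C\delta^{-2}tr(\log 2r)^4$, where $C$ is an absolute constant.
\end{theorem}

Identify sets with their characteristic vectors. Two families have a constant intersection size only if they lie in translates of two orthogonal subspaces. Theorem \ref{thm:signed} gives a stable version of this fact, with a bound that does not depend on the size of the intersection.

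\begin{corollary}\label{cor:sets}
Let $\cA,\cB\subseteq 2^{[n]}$, let $\lambda$ be an integer, and suppose that $(|A\cap B|-\lambda)^2$ has average at most $t$ over $\cA\times\cB$. Then there is a subspace $U\subseteq\bR^n$ and a number $R=2^{O(\sqrt{tn}\log^2 2n)}$ such that $R$ translates of $U$ cover $99\%$ of $\cA$, and $R$ translates of $U^\perp$ cover $99\%$ of $\cB$.
\end{corollary}

Our results fall short of the two central conjectures in the area. They do not improve the bound for the log-rank conjecture. They also do not settle Lovett's conjecture \cite{L} on sparse real matrices, in which no moment of the entries is controlled.

We rely on two deep results: the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, and the mean width estimate for non-symmetric convex bodies of Bizeul and Klartag \cite{BK}. The idea of using the former together with a position of small mean width comes from the work of Reis and Rothvoss \cite{RR} on integer programming.

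\medskip\noindent
\textbf{Organization.} In Section \ref{sect:lattices}, we attach a lattice to an integer matrix, split it into two parts, and prove Theorem \ref{thm:signed} and Corollary \ref{cor:sets}. Section \ref{sect:nonneg} treats non-negative matrices and contains the proof of Theorem \ref{thm:structure}. In Section \ref{sect:applications}, we deduce Theorem \ref{thm:group} and the upper bounds in Theorem \ref{thm:constant}. The constructions, and hence the lower bounds, are verified in Section \ref{sect:constructions}. We end with some open problems.

\section{Integer matrices and lattices}\label{sect:lattices}

A \emph{factorization} of a matrix $M$ of rank $d\geq 1$ is a choice of vectors $u_x,v_y\in\bR^d$ with $M(x,y)=\langle u_x,v_y\rangle$. Both families then span $\bR^d$. Applying an invertible map $T$ to the vectors $u_x$, and $T^{-\top}$ to the vectors $v_y$, gives another factorization. All our upper bounds are trivial for $M=0$, so we ignore this case.

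If $M$ has integer entries, then the vectors $u_x$ generate a lattice and the vectors $v_y$ lie in its dual. A lattice may contain very many short vectors, but only if it has a dense sublattice, and in the directions of that sublattice the dual is thin. This suggests the plan of the proof: we cut $\bR^d$ into two orthogonal subspaces, so that the rows have few projections to one of them and the columns have few projections to the other.

\subsection{Splitting a lattice}

A \emph{lattice} is a discrete subgroup $L$ of a Euclidean space. We write $\det L$ for its covolume in $\spn L$, with $\det\{0\}=1$, and $L^*\subseteq \spn L$ for its dual. A sublattice $L'$ is \emph{primitive} if $L'=L\cap\spn L'$. Replacing a sublattice by the primitive one with the same span does not increase the determinant. We use two standard facts.
\begin{itemize}
\item[(a)] If $L'\subseteq L$ is primitive and $\pi$ is the orthogonal projection with kernel $\spn L'$, then $\pi L$ is a lattice and $\det L=\det L'\cdot\det\pi L$.
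\item[(b)] If $N\subseteq L^*$ is primitive, then the orthogonal projection of $L$ to $\spn N$ is $N^*$. Hence, by (a), $\det(L\cap N^\perp)=\det L\cdot \det N$.
\end{itemize}
Say that a lattice is \emph{thin} if all of its sublattices have determinant at least $1$. The subspace in the next lemma comes from the canonical filtration of a lattice; see Grayson \cite{G}.

\begin{lemma}\label{lemma:split}
Let $u_x,v_y\in\bR^d$ be a factorization of an integer matrix $M$. Then there are a subspace $U\subseteq\bR^d$ and integer matrices $P,Q$ with $M=P+Q$ such that the following holds. Let $\pi$ and $\pi'$ be the orthogonal projections to $U^\perp$ and $U$, respectively. Then
\begin{itemize}
\item the vectors $\pi u_x$ lie in a thin lattice, and row $x$ of $P$ is determined by $\pi u_x$;
\item the vectors $\pi' v_y$ lie in a thin lattice, and column $y$ of $Q$ is determined by $\pi' v_y$.
\end{itemize}
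\end{lemma}
\begin{proof}
Let $L$ be the group generated by the vectors $u_x$. Its elements have integer inner products with the spanning family $(v_y)$. Therefore $L$ is a lattice of rank $d$, and $v_y\in L^*$ for all $y$.

Choose a sublattice $L_1\subseteq L$ of minimum determinant, allowing every rank from $0$ to $d$. The minimum exists, since the determinant of a sublattice of rank $j$ is the length of a vector in the lattice $\bigwedge^jL$. By minimality, $L_1$ is primitive. Set $U=\spn L_1$.

Let $N$ be a sublattice of $\pi L$. By (a), the sublattice $L\cap\pi^{-1}N$ has determinant $\det L_1\cdot\det N$, so $\det N\geq 1$. Hence $\pi L$ is thin. Next, let $N$ be a primitive sublattice of $L_1^*$. By (b), the sublattice $L_1\cap N^\perp$ has determinant $\det L_1\cdot\det N$, so again $\det N\geq 1$. Hence $L_1^*$ is thin, and it clearly contains every $\pi'v_y$.

Since $L_1$ is primitive, we have $L=L_1\oplus L_2$ for some sublattice $L_2$. Write $u_x=u_x^{(1)}+u_x^{(2)}$ accordingly, and define the integer matrices
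\[P(x,y)=\langle u_x^{(2)},v_y\rangle,\qquad Q(x,y)=\langle u_x^{(1)},v_y\rangle=\langle u_x^{(1)},\pi'v_y\rangle.\]
The projection $\pi$ is injective on $L_2$, so $\pi u_x=\pi u_x^{(2)}$ determines $u_x^{(2)}$. This finishes the proof.
\end{proof}

Thin lattices are useful because of the reverse Minkowski theorem. From now on, $r$ is an upper bound on the rank and $\tau=10(\log r+2)$.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RS}]\label{thm:RS}
If $\Lambda$ is a thin lattice of rank at most $r$, then
\[\sum_{z\in\Lambda\setminus\{0\}}e^{-\pi\tau^2\|z\|^2}\leq \frac12.\]
\end{theorem}

\subsection{Matrices of small mean square}

These two tools already suffice in the signed setting.

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Let $X$ be a non-empty subset of a thin lattice of rank at most $r$, with $\|z\|^2\leq\rho$ for all $z\in X$. Theorem \ref{thm:RS} gives $|X|-1\leq\frac12e^{\pi\tau^2\rho}$. If $|X|\geq2$, then $|X|\leq 2(|X|-1)$. So in every case
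\begin{equation}\label{eq:ball}
|X|\leq e^{\pi\tau^2\rho}\leq 2^{5\tau^2\rho}.
\end{equation}

Suppose that $M$ is $m\times n$, and let $M=\sum_{i=1}^d\sigma_ip_iq_i^\top$ be its singular value decomposition. Use the factorization $u_x=(\sqrt{\sigma_i}\,p_i(x))_i$, $v_y=(\sqrt{\sigma_i}\,q_i(y))_i$. With $\sigma=\sum_i\sigma_i$, the averages of $\|u_x\|^2$ and $\|v_y\|^2$ are $\sigma/m$ and $\sigma/n$. Delete the rows with $\|u_x\|^2>\sigma/(\delta m)$ and the columns with $\|v_y\|^2>\sigma/(\delta n)$. By Markov's inequality, this removes at most a $\delta$ fraction of each.

The Cauchy--Schwarz inequality gives $\sigma^2\leq r\sum_i\sigma_i^2\leq trmn$, so the product of the two thresholds is at most $\delta^{-2}tr$. Assume that $ab\geq25\tau^4\delta^{-2}tr$. Multiplying all $u_x$ and dividing all $v_y$ by a suitable scalar, we may then arrange that $5\tau^2\|u_x\|^2\leq a$ and $5\tau^2\|v_y\|^2\leq b$ for the remaining rows and columns. Apply Lemma \ref{lemma:split} to this factorization of $M$. Since projections do not increase lengths, the theorem follows from \eqref{eq:ball}.
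\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Apply Theorem \ref{thm:signed} with $\delta=0.01$ and $a=b$ to the matrix $M(A,B)=|A\cap B|-\lambda$, which has rank at most $n+1$. If $A,A'$ give the same row of $P$ and $B,B'$ give the same column of $Q$, then
\[\langle A-A',B-B'\rangle=M(A,B)-M(A',B)-M(A,B')+M(A',B')=0.\]
Hence we can take $U$ to be the span of all such differences $A-A'$.
\end{proof}

\section{Non-negative matrices}\label{sect:nonneg}

A bound on the average entry says nothing about the mean square, so the argument above does not apply. Even if all entries are at most $t$, it only gives the exponent $\widetilde O(t\sqrt r)$. To do better, we measure the size of a set of vectors by its Gaussian width rather than by its radius. We first show that a set of small width contains few points of a thin lattice. Then we show that every non-negative matrix has a factorization of small width.

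For a non-empty compact set $X$ in a Euclidean space, let
\[w(X)=\E\max_{z\in X}\langle g,z\rangle,\]
where $g$ is a standard Gaussian vector. The width is non-negative, monotone and homogeneous, and it is additive under Cartesian products. It does not depend on the ambient space, and by Jensen's inequality it does not increase under orthogonal projections.

\subsection{Counting lattice points}

We need the following bound on the Wills functional, due to McMullen \cite{McM} and stated in this form by Vitale \cite{V}. For every finite non-empty set $X$,
\begin{equation}\label{eq:wills}
W(X):=\E\exp\max_{z\in X}\Big(\langle g,z\rangle-\tfrac12\|z\|^2\Big)\leq e^{w(X)}.
\end{equation}
If $X\subset\bR^d$ and $\varphi$ is the standard Gaussian density, then $W(X)=\int\max_{z\in X}\varphi(\xi-z)\,d\xi$.

\begin{lemma}\label{lemma:count}
If $X$ is a finite non-empty subset of a thin lattice $\Lambda$ of rank at most $r$, then
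\[|X|\leq\Big(1+\frac{\tau w(X)}{r}\Big)^{18r}.\]
\end{lemma}
\begin{proof}
We may assume that $|X|\geq2$, and we work in $\spn\Lambda=\bR^d$. Let $\kappa=\sqrt{8\pi}\,\tau\leq6\tau$. Let $V$ be the set of points that are strictly closer to $0$ than to any other point of $\kappa\Lambda$. If $g\notin V$, then $\langle g,z\rangle\geq\kappa\|z\|^2/2$ for some non-zero $z\in\Lambda$. By the Gaussian tail bound and Theorem \ref{thm:RS},
\[\Pb[g\notin V]\leq\sum_{z\in\Lambda\setminus\{0\}}\frac12e^{-\kappa^2\|z\|^2/8}\leq\frac14.\]
The translates $V+\kappa z$ with $z\in X$ are pairwise disjoint, and therefore
\[W(\kappa X)\geq\sum_{z\in X}\int_{V+\kappa z}\varphi(\xi-\kappa z)\,d\xi\geq\frac34|X|.\]
For $s\geq1$ we have $\varphi(s\xi)\leq\varphi(\xi)$, so a change of variables gives $W(\kappa X)\leq s^dW(\kappa X/s)$. Write $\eta=\tau w(X)/r$. Using \eqref{eq:wills}, we obtain
\begin{equation}\label{eq:count}
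\tfrac34|X|\leq s^re^{6\eta r/s}\qquad\text{for every }s\geq1.
\end{equation}

If $\eta\leq1$, take $s=1$. Since $\frac34|X|\geq|X|^{1/2}$, we get $\log|X|\leq18\eta r\leq18r\log(1+\eta)$. If $\eta>1$, take $s=6\eta$. Then \eqref{eq:count} gives $|X|\leq\frac43(6e\eta)^r\leq(22\eta)^r\leq(1+\eta)^{18r}$.
\end{proof}

\subsection{A factorization of small width}

For a convex body $K$ containing the origin in its interior, let $K^\circ=\{v:\langle z,v\rangle\leq1\text{ for all }z\in K\}$ be its polar. For symmetric bodies, the next theorem is a classical result of Figiel, Tomczak-Jaegermann and Pisier. We need it without symmetry. In that generality it was proved by Bizeul and Klartag \cite{BK}, who bounded $w(K^\circ)$ in the isotropic position, complementing E.~Milman's bound \cite{Mil} on $w(K)$.

\begin{theorem}[\cite{BK,Mil}]\label{thm:MM}
There is an absolute constant $C_0$ such that for every convex body $K\subset\bR^k$ with centroid at the origin, some invertible linear image $K_1$ of $K$ satisfies $w(K_1)\,w(K_1^\circ)\leq C_0k(\log 2k)^{C_0}$.
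\end{theorem}

We will apply this to a slice of the cone generated by the rows. The key is to choose the slice whose centroid is the average row, since then both the rows and the columns can be controlled by first moments alone. The existence of such a slice is classical, see Vinberg \cite{Vin}, and we include the short proof.

\begin{lemma}\label{lemma:slice}
Let $\Gamma\subset\bR^d$ be a closed convex cone containing no line, and let $\bar u$ be an interior point of $\Gamma$. Then there is a unique vector $\theta$ which is positive on $\Gamma\setminus\{0\}$ and for which $\bar u$ is the centroid of $S_\theta=\{u\in\Gamma:\langle u,\theta\rangle=1\}$.
\end{lemma}
\begin{proof}
The vectors $\theta$ that are positive on $\Gamma\setminus\{0\}$ form a non-empty open convex cone. On this cone, consider the smooth and strictly convex function
\[\psi(\theta)=\ln\int_\Gamma e^{-\langle u,\theta\rangle}du+d\langle\bar u,\theta\rangle.\]
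A vector $\theta$ on the boundary vanishes on a ray of $\Gamma$, which makes the integral diverge. So $\psi$ tends to infinity at the boundary, by Fatou's lemma. It also tends to infinity as $\|\theta\|\to\infty$, because the integral is $\Omega(\|\theta\|^{-d})$ and $\langle\bar u,\theta\rangle=\Omega(\|\theta\|)$. Hence $\psi$ has exactly one critical point.

Now $\theta$ is critical exactly when the probability measure on $\Gamma$ with density proportional to $e^{-\langle u,\theta\rangle}$ has mean $d\bar u$. A sample from this measure has the form $sz$, where $z$ is uniform on $S_\theta$ and $s$ is an independent Gamma variable of mean $d$. Thus $\theta$ is critical if and only if $\bar u$ is the centroid of $S_\theta$.
\end{proof}

\begin{lemma}\label{lemma:width}
Let $M\neq 0$ be a non-negative real matrix of rank at most $r$, and let $\beta_y$ be the average of column $y$. Then there are a factorization $u_x,v_y$ and numbers $\alpha_x\geq0$ of average $1$ with the following property. For all $p,q>0$, the sets $X=\{u_x:\alpha_x\leq p\}$ and $Y=\{v_y:\beta_y\leq q\}$, if non-empty, satisfy
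\[w(X)\,w(Y)\leq pq\cdot\widetilde O(r).\]
\end{lemma}
\begin{proof}
Start with any factorization in $\bR^d$, where $d=\rank M$. Let $\Gamma$ be the cone generated by the vectors $u_x$, and let $\bar u$ be their average. The vectors $v_y$ span $\bR^d$ and are non-negative on $\Gamma$, so $\Gamma$ contains no line. The vectors $u_x$ span $\bR^d$, so $\bar u$ is an interior point of $\Gamma$. Take $\theta$ from Lemma \ref{lemma:slice} and set
\begin{equation}\label{eq:alpha}
\alpha_x=\langle u_x,\theta\rangle.
\end{equation}
These numbers are non-negative, and their average is $\langle\bar u,\theta\rangle=1$.

Change the factorization by a linear map so that $\bar u=(1,0,\dots,0)$ and $S_\theta=\{1\}\times K$. Here $K\subset\bR^{d-1}$ is a convex body with centroid at the origin. By Theorem \ref{thm:MM} and scaling, a further linear map of the last $d-1$ coordinates ensures that $w(K)$ and $w(K^\circ)$ are both $\widetilde O(\sqrt r)$. (If $d=1$, both sets are a single point.)

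We have $u_x\in\alpha_x(\{1\}\times K)$. The first coordinate of $v_y$ is $\langle\bar u,v_y\rangle=\beta_y$, so we can write $v_y=(\beta_y,v_y')$. Since $v_y$ is non-negative on $\Gamma$, we have $\beta_y+\langle z,v_y'\rangle\geq0$ for all $z\in K$. In other words, $-v_y'\in\beta_yK^\circ$. Both $K$ and $K^\circ$ are convex and contain the origin, so
\[X\subseteq p\big([0,1]\times K\big),\qquad Y\subseteq q\big([0,1]\times(-K^\circ)\big).\]
Therefore $w(X)w(Y)\leq pq\,(1+w(K))(1+w(K^\circ))=pq\cdot\widetilde O(r)$.
\end{proof}

We are ready to prove Theorem \ref{thm:structure}. We do so in a slightly stronger form, which is needed when $t>r$.

\begin{theorem}\label{thm:precise}
Theorem \ref{thm:structure} holds with $2^a$ and $2^b$ replaced by the smaller numbers
\[\Big(1+\frac a{26r}\Big)^{18r}\qquad\text{and}\qquad\Big(1+\frac b{26r}\Big)^{18r}.\]
\end{theorem}
\begin{proof}
These numbers are indeed smaller, as $18/26<\ln2$. Apply Lemma \ref{lemma:width} with $p=1/\delta$ and $q=t/\delta$. Delete the rows with $\alpha_x>p$ and the columns with $\beta_y>q$. By Markov's inequality, this removes at most a $\delta$ fraction of each. If $C$ is large enough, then
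\[(26\tau)^2\,w(X)w(Y)\leq\delta^{-2}t\cdot\widetilde O(r)\leq ab.\]
Multiplying all $u_x$ and dividing all $v_y$ by a suitable scalar, we may assume that $\tau w(X)\leq a/26$ and $\tau w(Y)\leq b/26$.

Now apply Lemma \ref{lemma:split} to this factorization. Among the remaining rows, $P$ has at most $|\pi X|$ distinct ones. The set $\pi X$ lies in a thin lattice and satisfies $w(\pi X)\leq w(X)$, so Lemma \ref{lemma:count} gives $|\pi X|\leq(1+a/(26r))^{18r}$. The same argument applies to $Q$ and $\pi'Y$.
\end{proof}

\section{Constant submatrices and periodic functions}\label{sect:applications}

To find a constant submatrix, we pick a large block of the grid with a small average. In an additive block, the average of a row determines the row, so there are few distinct rows of small average.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:constant}]
Let $M$ be an $m\times n$ matrix as in Problem \ref{prob:main}. Apply Theorem \ref{thm:precise} with $\delta=1/2$ and $a=b=\widetilde O(\sqrt{tr})$. It partitions at least half of the rows, and at least half of the columns, into at most $R=(1+a/(26r))^{18r}$ classes each, so that all blocks are additive.

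Discard the row classes of size less than $m/(4R)$ and the column classes of size less than $n/(4R)$. At least $m/4$ rows and $n/4$ columns remain. By non-negativity, the remaining entries have average at most $16t$, so some remaining block $M'$ also has average at most $16t$.

Any two rows of $M'$ differ by an integer multiple of the all-one vector. At least half of the rows of $M'$ have their average in $[0,32t]$, and among these there are at most $32t+1$ distinct ones. Hence at least a $1/(64t+2)$ fraction of the rows of $M'$ are equal to each other. The same holds for the columns of $M'$. These rows and columns span a constant submatrix, and so
\[f(r,t)\leq18r\log\Big(1+\frac a{26r}\Big)+\log(256t+8).\]

For every $t\geq1/r$, the right-hand side is $\widetilde O(\sqrt{tr})$. If $t\geq r(\log r)^C$ with $C$ large enough, then $a\leq t$. In this case the right-hand side is $O(r\log(t/r))$.
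\end{proof}

For functions on groups, we use entropy to make the splitting subspace invariant under translations.

\begin{proof}[Proof of Theorem \ref{thm:group}]
The matrix $M(x,y)=F(x+y)$ has rank $r$. In any factorization, the identity $\langle u_{x+h},v_y\rangle=\langle u_x,v_{y+h}\rangle$ shows that there are linear maps $T_h$, for $h\in G$, with $T_hu_x=u_{x+h}$ and $T_h^\top v_y=v_{y+h}$.

These maps preserve the cone $\Gamma$ and the vector $\bar u$ from the proof of Lemma \ref{lemma:width}. By the uniqueness in Lemma \ref{lemma:slice}, we get $T_h^\top\theta=\theta$. Thus the numbers $\alpha_x$ in \eqref{eq:alpha} are all equal to $1$. Moreover, $\beta_y=t$ for all $y$. So the proof of Theorem \ref{thm:precise}, with $\delta=1/2$ and $a=b=\widetilde O(\sqrt{tr})$, deletes nothing. It gives a factorization and a subspace $U_0$ such that the vectors $u_x$ lie in at most $2^a$ cosets of $U_0$, and the vectors $v_y$ lie in at most $2^a$ cosets of $U_0^\perp$.

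For a subspace $U$, let
\[\Phi(U)=H(u_x+U)+H(v_y+U^\perp),\]
where $x,y\in G$ are uniformly random and $H$ is the entropy. Then $\Phi(U_0)\leq2a$. The coset $u_x+(U\cap U')$ carries the same information as the pair $(u_x+U,u_x+U')$, while $u_x+U+U'$ is determined by either member of this pair. The same holds for $v_y$ and the orthogonal complements. Hence the submodularity of entropy gives
\[\Phi(U\cap U')+\Phi(U+U')\leq\Phi(U)+\Phi(U').\]
The function $\Phi$ takes finitely many values, and by this inequality the sum of two minimizers is a minimizer. So there is a unique minimizer $U$ of maximum dimension. Since $\Phi(T_hU)=\Phi(U)$, this subspace is invariant under every $T_h$.

Thus $G$ acts transitively on the cosets $u_x+U$, and on the cosets $v_y+U^\perp$. As $G$ is abelian, the kernels $G_1,G_2$ of these actions have indices $2^{H(u_x+U)}$ and $2^{H(v_y+U^\perp)}$. Therefore $G_1\cap G_2$ has index at most $2^{\Phi(U)}\leq2^{2a}$.

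Finally, let $h\in G_1\cap G_2$. The image of $T_h-I$ lies in $U$. The image of $T_h^\top-I$ lies in $U^\perp$, which means that $T_h-I$ vanishes on $U$. So $(T_h-I)^2=0$, and since $T_h$ has finite order, $T_h=I$. It follows that $F(x+h)=F(x)$ for all $x$.
\end{proof}

\section{Constructions}\label{sect:constructions}

Both $M_1$ and $M_2$ have rank at most $r$, and their average entries are $kl/r$ and $rk^2/4$, respectively. We bound the size of their additive submatrices, which include the constant ones.

\begin{lemma}\label{lemma:constructions}
An additive submatrix of $M_1$ contains at most a $\frac32 2^{-k}$ fraction of the rows or at most a $\frac32 2^{-l}$ fraction of the columns. An additive submatrix of $M_2$ contains at most a $(k+1)^{-r/2}$ fraction of the rows or of the columns.
\end{lemma}
\begin{proof}
In both cases the rows and columns are vectors in $\bR^r$. In an additive submatrix, every difference of two row vectors is orthogonal to every difference of two column vectors. By symmetry, we may assume that the differences of the row vectors span a space of dimension at most $h=\lfloor r/2\rfloor$. Then there is a set $I$ of $h$ coordinates such that the row vectors of the submatrix are determined by their restrictions to $I$.

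For $M_2$, this leaves at most $(k+1)^h$ of the $(k+1)^r$ rows. For $M_1$, we have $h\geq4k$, so $\binom h{i-1}\leq\frac13\binom hi$ for $i\leq k$. Hence the number of rows is at most
\[\sum_{i=0}^k\binom hi\leq\frac32\binom hk\leq\frac32\,2^{-k}\binom rk.\qedhere\]
\end{proof}

For $t\geq1/r$, take $k=l=\lfloor\min\{\sqrt{tr},r/8\}\rfloor$ in Construction 1. This gives $f(r,t)\geq k-\log\frac32=\Omega(\min\{\sqrt{tr},r\})$. For $t\geq r$, take $k=\lfloor2\sqrt{t/r}\rfloor$ in Construction 2. This gives $f(r,t)\geq\frac r4\log(4t/r)$, and completes the proof of Theorem \ref{thm:constant}.

Moreover, suppose that $M_1$ has a decomposition as in Theorem \ref{thm:structure}, with $\delta\leq1/2$. Applying Lemma \ref{lemma:constructions} to the largest row class and the largest column class shows that $a\geq k-2$ or $b\geq l-2$. Since $kl=tr$, the condition on $ab$ cannot be weakened by more than a polylogarithmic factor.

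\section{Open problems}

Our argument loses logarithmic factors in both Theorem \ref{thm:RS} and Theorem \ref{thm:MM}. For constant submatrices, we see no reason why these should be needed.

\begin{problem}
Is $f(r,t)=\Theta(\sqrt{tr})$ for all $1/r\leq t\leq r$?
\end{problem}

Lovett's conjecture \cite{L} assumes only that most entries are zero. Under this hypothesis alone, no analogue of Theorem \ref{thm:structure} can hold. To see this, replace the non-zero coordinates of the vectors in Construction 1 by arbitrary positive integers of a large size. It is still possible that the size of the entries costs only a logarithmic factor.

\begin{problem}
Let $M$ be an integer matrix of rank $r$ with entries in $[-\Delta,\Delta]$, of which at most an $\varepsilon\leq1/4$ fraction are non-zero. Does $M$ have a submatrix on half of its rows and columns which decomposes as in Theorem \ref{thm:structure}, with $a=b=\sqrt{\varepsilon r}\,(\log 4r\Delta)^{O(1)}$?
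\end{problem}

\end{document}
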